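\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{Llem}{The Level Lemma}
\newtheorem*{Clem}{The Circle Lemma}
\newtheorem*{Hlem}{The Homogeneity Lemma}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\mult}{mult}
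\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Eu}{Eu}

\begin{document}

\begin{abstract}
The metric Zariski conjecture says that a bi-Lipschitz homeomorphism of $(\C^n,0)$ preserves the multiplicity of hypersurfaces. It is open for $n\geq5$. We prove it for a germ $f=f_m+f_{m+1}+\cdots$ in any dimension, with an arbitrary initial form $f_m$, provided $f_{m+1}$ is generic. Nothing is assumed about the second germ. We also prove that two reduced forms have the same degree if their non-zero level sets are ambiently bi-Lipschitz equivalent.

The proofs compare the size of the vanishing cycles with the least size of the gradient at each scale.
\end{abstract}

\title[Gradient exponents and the metric Zariski conjecture]{Gradient Exponents and the Metric Zariski Conjecture\\ for Generic Germs with Any Tangent Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{intro}

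The idea can be seen in the example
$$f=z^{m-2}(x^2+y^2)+x^m+y^m+z^N,\qquad N>m.$$
In the plane $z=\tau$, the function has a critical point on the $z$-axis, with critical value $\tau^N$. Around this point the curve $f=0$ has a vanishing circle of radius about $|\tau|^{1+s}$, where $s=(N-m)/2$. Thus
$$m=N-2s.$$
Here $N$ is a winding number, $s$ is a rate of shrinking, and $2$ is the degree of the transversal singularity $x^2+y^2$. We shall see how much of this a bi-Lipschitz map must respect when the axis is replaced by an arbitrary singular cone, and $x^2+y^2$ by an arbitrary isolated singularity.

\medskip

Let $f,g\in\C\{z_1,\dots,z_n\}$ be reduced, with zero sets $V(f)$, $V(g)$. We call them \textit{ambiently bi-Lipschitz equivalent} if a bi-Lipschitz homeomorphism germ $\varphi$ of $(\C^n,0)$ maps $V(f)$ onto $V(g)$. The map need not be subanalytic. The \textit{metric Zariski conjecture} (\cite[Conjecture 1]{sam26}) asserts that then $\mult f=\mult g$.

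For mere homeomorphisms, counterexamples with isolated singularities have been announced in \cite{oai}. For bi-Lipschitz maps between sets of higher codimension the statement is false (\cite{bfsv}).

Fernandes and Sampaio \cite{fs} reduced the conjecture to the irreducible components of the tangent cone. They settled a component whose Milnor fibre has non-zero Euler characteristic. Sampaio \cite{sam26} settled a component whose singular locus has dimension at most two, and hence the case $n\leq4$. Multiplicity two is also known; see \cite{sam26} for the history. All these results restrict the tangent cone.

\medskip

We leave the tangent cone free and use the next homogeneous term. In Theorem A we bound $\mult g$ on both sides, under an Euler characteristic condition on the first two terms of $f$. Theorem B deduces the conjecture for the generic germ with any given initial form.

The conjecture is equivalent to the assertion that the level $P=0$ of a reduced form determines $\deg P$. Theorem C asserts that the level $P=1$ does.

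These theorems rest on Theorem D, which compares two degenerations of isolated singularities. We do not prove the full conjecture; see \S\ref{notes}.

\medskip

Our starting point is the work of Koike, Kuo and Paunescu \cite{kkp}. In two variables they locate the curvature of the level curves by following the order of the gradient, scale by scale, as a piecewise linear function. Their gradient canyons are preserved by a bi-Lipschitz right equivalence (\cite{pt}). In our problem only the zero level is preserved, so $|f|$ and $\|\nabla f\|$ are lost. We recover one slope of a gradient exponent function from the topology of the complement.

The exponents involved go back to Teissier \cite{tei}. Reading metric invariants from the scales of vanishing cycles is also the method of \cite{fms}, for Brieskorn--Pham polynomials. Our Circle Lemma is a version of the Euler characteristic argument of \cite{fs}. The positivity argument in \S\ref{gradient} is modelled on the L\^e--Iomdine formulas (\cite{massey}).

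\section{Anchored Germs and the Main Theorems}\label{main}

Let $P$ and $G$ be the first two non-zero homogeneous terms of $f$:
\begin{equation}\label{PG}
f=P+G+\cdots,\qquad 2\leq m=\deg P<N=\deg G.
\end{equation}
The critical locus $\Crit P$ is a cone in $\C^n$. We write $\PP W$ for the projectivization of a cone $W$, and $I\chi$ for the Euler characteristic of intersection cohomology.

\begin{defi}\label{anch}
We say $f$ is \textit{anchored} if $\Crit P$ has an irreducible component $W\neq\{0\}$ such that
$$\chi(\PP W\setminus V(G))\neq0\quad\text{or}\quad I\chi(\PP W\setminus V(G))\neq0.$$
\end{defi}

Only one component is involved, and $0$ need not be an isolated singularity of $f$.

\begin{thmA}
Suppose $f$ is irreducible and anchored. If $g$ is ambiently bi-Lipschitz equivalent to $f$, then
$$m\leq\mult g\leq N-1.$$
In particular, $\mult f=\mult g$ if $N=m+1$, or if $g$ is also anchored.
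\end{thmA}

Let us call $f$ \textit{rigid} if every germ ambiently bi-Lipschitz equivalent to $f$ has the same multiplicity as $f$.

\begin{thmB}
\textup{(1)} Let $P$ be any form of degree $m\geq2$ in $n\geq3$ variables. There is a dense Zariski open set of forms $G$ of degree $m+1$ for which every germ
$$f=P+G+(\text{terms of order }\geq m+2)$$
is rigid.

\textup{(2)} For every reduced germ $f(z)$ of multiplicity $m\geq2$, the germ $f(z)+w^{m+1}$ in one more variable is rigid.
\end{thmB}

\begin{thmC}
Let $P$, $Q$ be reduced forms in $n\geq2$ variables. If a bi-Lipschitz homeomorphism of $\C^n$ maps $\{P=1\}$ onto $\{Q=1\}$, then $\deg P=\deg Q$.
\end{thmC}

\begin{example}
Let $P$ be the determinant of a $k\times k$ matrix, $k\geq3$. It is irreducible, its Milnor fibre $SL_k$ has Euler characteristic $0$, and its singular locus has dimension $k^2-4$. None of the results quoted in \S\ref{intro} applies. By Theorem B, $\det+G$ is rigid for generic $G$ of degree $k+1$.
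\end{example}

Now we state the comparison theorem. Let $A$ be a ball in $\C^{n-j}$, $j\geq1$.

\begin{defi}\label{degen}
A \textit{degeneration} is a function $F(x,a,\tau)$, holomorphic near $\{0\}\times A\times\{0\}$ in $\C^j\times A\times\C$, such that $h_a:=F(\cdot,a,0)$ has an isolated critical point at $0$, with $h_a(0)=0$ and Milnor number $\mu\geq1$ independent of $a$.
\end{defi}

For fixed $a$, the $\mu$ critical values of $F(\cdot,a,\tau)$ near $0$ are Puiseux series in $\tau$. They have positive orders, $\infty$ being allowed.

We say a homeomorphism $\Phi$ \textit{carries} a function $F$ to a function $F'$ if it matches the zero sets, and $(F'\circ\Phi)/F$ has a continuous logarithm off $V(F)$.

\begin{thmD}
Let $F$, $F'$ be degenerations over $A$, $A'$, with
$$F=h_a(x)+\tau^\kappa\cdot unit,\qquad\kappa\geq1.$$
Let $\tau_k\to0^+$, and let $\varphi_k$ be uniformly bi-Lipschitz open embeddings of a neighbourhood of $\{0\}\times A$, carrying $F(\cdot,\cdot,\tau_k)$ to $F'(\cdot,\cdot,\tau_k)$. Suppose $\varphi_k\to\psi$, where $\psi(\{0\}\times A)=\{0\}\times A'$.

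Then, for $a'$ in a residual subset of $A'$, some critical value of $F'(\cdot,a',\tau)$ has order at most $\kappa$.
\end{thmD}

Theorem D will be proved in \S\ref{D}, and the other three in \S\ref{ABC}.

\section{Limit Sheaves and Their Slopes}\label{sheaves}

Let $\K$ be an algebraic closure of $\Q(t)$, and $\val$ an extension of the $t$-adic valuation. Let $\LL$ be the rank one $\K$-local system on $\C^*$ with monodromy $t$. For a function $F$ on a set $U$, write
$$H_i(U;F):=H_i(U\setminus V(F);F^*\LL),$$
and likewise $H^i(U;F)$. As $t$ is transcendental, these groups vanish when $F$ is a fibration, with fibre of finite type, over a punctured disc or an annulus centred at $0$.

The \textit{slopes} of a loop on a local system are the valuations of the eigenvalues of its monodromy. On $F^*\LL$, the slope is the winding number of $F$. The \textit{Hopf loop} through $v$ is $\theta\mapsto e^{i\theta}v$.

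\medskip

Fix a non-principal ultrafilter on the indices $k$. Limits of bounded sequences are taken along it. The \textit{limit sheaf} $\HH=\oplus\HH^i$ of a sequence of functions $F_k$ is the sheaf associated to
$$U\longmapsto\text{the ultraproduct of the groups }H^*(U;F_k).$$
We suppress the extension of scalars from $\K$ to its ultrapower.

Suppose $\Phi_k$ carries $F_k$ to $F_k'$, and $\Phi_k^{\pm1}\to\Psi^{\pm1}$ locally uniformly. For open sets $U_1\Subset U_2\Subset U_3$ and large $k$ we have $\Psi(U_1)\subset\Phi_k(U_2)\subset\Psi(U_3)$. Hence
\begin{equation}\label{natural}
\Psi^*\HH'\cong\HH.
\end{equation}

Now let $F(v,a,\sigma)$ be holomorphic, with $v$ in an open subset of $\C^j$, $a\in A$, and $\sigma$ near $0$. Take a Whitney stratification compatible with $V(F)$ and $\{\sigma=0\}$. Call $a_0$ \textit{regular} for $F$ if it is a regular value of $a$ on each stratum of $\{\sigma=0\}$. By Sard's Theorem the regular points form a residual set.

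The stratification satisfies Thom's condition for $\sigma$ (\cite{bmm}). So the isotopy lemma gives the following.

\begin{lem}\label{trivial}
Let $a_0$ be regular. Let $B$ be a closed ball in the $v$-space whose boundary is transverse to the strata of $\{a=a_0,\ \sigma=0\}$. Then the pairs $(B,B\cap V(F(\cdot,a,\sigma)))$ form a locally trivial family for $a$ near $a_0$ and small $\sigma\neq0$.
\end{lem}

Almost all radii, and all small radii, are admissible about any centre. Consequently, if $a_k\to a_0$ and $\sigma_k,\delta_k\to0$, the limit sheaf of $F(v,a_k+\delta_kb,\sigma_k)$ on the $(v,b)$-space is the pull-back of the cohomology of
\begin{equation}\label{K}
K:=\psi_\sigma\,R\iota_*\,F(\cdot,a_0,\cdot)^*\LL.
\end{equation}
Here $\psi_\sigma$ denotes nearby cycles, and $\iota$ is the inclusion of $\{F\neq0\}$. In particular, the limit sheaf is constructible.

Let us drop $a_0$. For $\la\in\Q$, let $\mathcal{A}_\la$ denote the nearby cycles of the constant sheaf $\Q$ on the graphs $y=F(v,\sigma)/\sigma^\la$, after extracting a root of $\sigma$.

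\begin{Llem}
We have $K=\oplus_\la K_\la$, where the monodromy in $\sigma$ has the single slope $\la$ on the stalks of $K_\la$, and
\begin{equation}\label{level}
K_\la\cong R\mathrm{pr}_!(\mathcal{A}_\la\otimes y^*\LL),\qquad \mathrm{pr}:\C^j\times\C^*\to\C^j.
\end{equation}
\end{Llem}

\begin{proof}
Take a log resolution of $\sigma F$, so that locally $\sigma=z^b$ and $F=unit\cdot z^d$. Then $K$ is the direct image of the corresponding complex upstairs. A stalk of the latter is the cohomology of a union of tori $\{z^b=\sigma\}$, with coefficients in $(z^d)^*\LL$. It vanishes unless $d=\la b$ for some $\la$, and then the monodromy has slope $\la$.

So the complex upstairs is extended by zero from the disjoint open subsets of $\{\sigma=0\}$ on which the various $y=F/\sigma^\la$ are units. This gives the direct sum. On the $\la$-th subset the complex is $\psi_\sigma\Q\otimes y^*\LL$. We may assume that $y$ is a morphism to $\PP^1$, and then (\ref{level}) follows by proper base change.
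\end{proof}

Next we attach strata to a constructible sheaf $\HH$ on an analytic space $E$. Put $E_0=E$. Obtain $E_{i+1}$ from $E_i$ by deleting the points near which $E_i$ is a topological manifold and $\HH|_{E_i}$ is locally constant. By the local triviality of Whitney stratifications, $E_{i+1}$ is analytic, of smaller dimension.

The components of the sets $E_i\setminus E_{i+1}$ are the \textit{natural strata}. A homeomorphism preserving $\HH$ preserves them.

Suppose $E$ is an algebraic cone not containing $0$, and $\HH$ is \textit{monodromic}, that is, locally constant on the $\C^*$-orbits. Then each natural stratum $S$ is $\C^*$-invariant. In our applications $\PP S$ is algebraic, by Chow's Theorem. We call $S$ \textit{essential} if $\chi(\PP S)\neq0$.

\begin{Clem}
Suppose a connected space $S$ is homotopy equivalent to two oriented circle bundles over finite complexes $Y$, $Y'$, with fibres $\rho$, $\rho'$. If $\chi(Y)\neq0$, then
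$$|\eta(\rho)|=|\eta(\rho')|\quad\text{for all }\eta\in H^1(S;\Q).$$
On any local system of finite rank over $\K$, the slopes of $\rho$ and $\rho'$ agree up to signs.
\end{Clem}

\begin{proof}
We may assume $\eta$ is integral. Consider the homology of the corresponding infinite cyclic cover, as a $\Q[T^{\pm1}]$-module.

Suppose $\eta(\rho)\neq0$. Filtering by the cells of $Y$, we see that the homology is torsion, and the alternating product of its orders is $(T^{\eta(\rho)}-1)^{\chi(Y)}$.

Suppose $\eta(\rho)=0$. Then $\eta$ comes from $Y$. By the Gysin sequence, the homology of $S$ is torsion only if that of $Y$ is. In that case $\chi(Y)=0$ and the alternating product is $1$.

Comparing these descriptions for $\rho$ and $\rho'$ gives the first assertion. Both loops are central in $\pi_1(S)$, so their joint generalized eigenspaces are local systems. On each of these, take $\eta=\val\circ\det$.
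\end{proof}

\section{The Size of the Vanishing Cycles}\label{size}

Let $h$ have an isolated critical point at $0\in\C^j$, with Milnor ball $M$. Let $F$ be a small holomorphic perturbation of $h$. Write $B(r)=\{|x|<r\}$. Call $E\subset M$ \textit{full} if $H_j(E;F)\to H_j(M;F)$ is onto.

\begin{lem}\label{full}
\textup{(1)} $H_i(M;F)=0$ for $i\neq j$. The rank of $H_j(M;F)$ is the number of critical points with non-zero value, counting multiplicities.

\textup{(2)} If $V(F)$ is smooth, the intersection pairing between $H_j(M;F)$ and the same group for $\LL^{-1}$ is non-degenerate. Hence two full sets must meet.

\textup{(3)} Suppose $\|\nabla F\|\geq\theta$ on $M\setminus B(r)$, and all critical values have modulus at most $r\theta/100$, where $r$ and $r\theta$ are small. Then $B(2r)$ is full.
\end{lem}

\begin{proof}
We may replace $M$ by a Milnor tube $\{|F|\leq\eta\}$. A much thinner tube contributes nothing, being fibred over a punctured disc off $V(F)$. The rest is obtained by attaching one $j$-cell for each critical point off $V(F)$. This is (1).

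In (2), the complement of a tubular neighbourhood of $V(F)$ is a manifold whose boundary has no twisted homology. Apply Poincar\'e duality. Fullness for $\LL$ and for $\LL^{-1}$ are equivalent, by the substitution $t\mapsto t^{-1}$.

For (3), let $D=\{|y|\leq r\theta/50\}$ and $T=M\cap F^{-1}(D)$. There is no critical value outside $D$, so $T$ is full. Lift the radial field of $D$ by the gradient, made tangent to $\partial M$ as usual. Away from $\partial M$ and $B(r)$, the trajectories have length at most $r/50$. Those issuing from $V(F)\setminus B(3r/2)$ fill a product over $D$, and this product contains $T\setminus B(2r)$. The product and its frontier have no twisted homology. By Mayer--Vietoris, the rest of $T$ is full.
\end{proof}

For a degeneration, we also speak of full subsets of $M\times A_0$, where $A_0$ is a small ball about a regular point $a_0$. By Lemma \ref{trivial}, $M\times A_0$ has the homology of a slice. For a sequence of sets shrinking to $(0,a_0)$, fullness is thus independent of $M$ and $A_0$ when $k$ is large. It is preserved by the maps $\varphi_k$ of Theorem D, as one sees by interleaving neighbourhoods.

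\medskip

Now take $h_a$ as in Definition \ref{degen}. For generic $a_0$, the inequalities
\begin{equation}\label{loj}
\|\nabla h_a\|\gtrsim|x|^L,\qquad |x|\,\|\nabla h_a\|\gtrsim|h_a|
\end{equation}
hold uniformly for $a$ near $a_0$, where $L\geq1$ is the \L ojasiewicz exponent of $h:=h_{a_0}$. (Resolve the family over a generic point.) Moreover, by \cite{tei}, there is a branch of the polar curve of $h$ along which
\begin{equation}\label{polar}
\|\nabla h\|\asymp|x|^L,\qquad |h|\asymp|x|^{L+1},\qquad x\cdot\nabla h\sim(L+1)h.
\end{equation}
Here $x\cdot\nabla h=\sum x_i\,\partial h/\partial x_i$.

\begin{prop}\label{model}
The following holds for $a_0$ in a residual set. Let $0\neq c_k\to0$, and $r_k:=|c_k|^{1/(L+1)}$.

\textup{(1)} Suppose $E_k$ shrinks to $(0,a_0)$ and is full for $h_a+c_k$. Then the distance from $E_k$ to $\{x=0\}$ is $O(r_k)$, and the diameter of $E_k$ is not $o(r_k)$.

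\textup{(2)} Suppose $a_k\to a_0$, $\delta_k\to0$ and $r_k=o(\delta_k)$. On $\{v\neq0\}$, the limit sheaf of $h_{a_k+\delta_kb}(\delta_kv)+c_k$ is the pull-back of a monodromic sheaf on $\C^j\setminus0$. The slopes of its Hopf loops lie in $[0,L+1]$.
\end{prop}

\begin{proof}
Write $1/(L+1)=p/q$, $c=\sigma^q$ and $x=\sigma^pv$. We take $a_0$ regular for $h_a(\sigma^pv)+\sigma^q$, for $h_a(\sigma v)$, and for $h_a(x)+\sigma$.

By (\ref{loj}) and Lemma \ref{full}(3), the ball $B(Cr_k)$ is full in the slice when $C$ is large. For admissible $C$, the triple consisting of $M$, this ball and the zero set is a trivial family over a small $A_0$. By Lemma \ref{full}(2), $E_k$ meets $B(Cr_k)\times A_0$. This is the first assertion of (1).

Suppose the diameter of $E_k$ is $o(r_k)$. In the $v$-space, $E_k$ then shrinks to a point $v_0$. By Lemma \ref{trivial}, each small ball about $v_0$ is full in the slice $a=a_0$, for all small $\sigma\neq0$. Replace $\sigma$ by $e^{2\pi i/q}\sigma$, which does not change $c$. We find that the small balls about $e^{2\pi ip/q}v_0$ are also full. Since full sets meet, $v_0=0$.

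So for every $\ep>0$ the ball $B(\ep r)$, $r=|c|^{p/q}$, is full for $h+c$ when $c$ is small. It contains two systems of $\mu$ cycles with a non-degenerate intersection matrix. Push them out of $\{|h+c|\leq|c|/2\}$ along the gradient. By the second inequality of (\ref{loj}), this multiplies $|x|$ by at most a constant $C_0$. The cycles now lie in
$$\Omega=\{|x|<C_0\ep r,\ |h+c|>|c|/2\}.$$

On the branch (\ref{polar}) we have $h-x\cdot\nabla h\sim-Lh$. So there is a point $x_1$ at which $h-x\cdot\nabla h=-c$, and $\xi:=\nabla h(x_1)$ satisfies $\|\xi\|\asymp|c|/r$. The function
$$F_1=h+c-\xi\cdot x$$
has a critical point at $x_1$, with value $0$. By Lemma \ref{full}(1), $H_j(M;F_1)$ has rank less than $\mu$.

But for small $\ep$ we have $|\xi\cdot x|<|h+c|$ on $\Omega$. Our cycles are therefore cycles for $F_1$, with the same intersection matrix of rank $\mu$. This contradiction proves (1).

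\medskip

For (2), deform $h_a+c_k$ to $h_a$ by the gradient flow. On $\{|x|\geq\ep\delta_k\}$, points move by $O(|c_k|/\delta_k^L)=o(\delta_k)$. By (\ref{natural}), we may use the complex (\ref{K}) of the function $h(\sigma v)$.

This function is invariant under $(v,\sigma)\mapsto(\alpha v,\sigma/\alpha)$. So $K$ is monodromic, and the Hopf loop acts as the monodromy in $\sigma$. Its slopes are those $\la\geq0$ for which $K_\la\neq0$.

If $\la>L+1$, the gradient of $h(\sigma v)/\sigma^\la$ tends to infinity, locally uniformly on $\{v\neq0\}$. The gradient flow then shows that $\mathcal{A}_\la$ is constant along each $y$-line. Hence $K_\la=0$ off the origin, by (\ref{level}).
\end{proof}

\section{The Gradient Exponent Function}\label{gradient}

In this section $F(x,\tau)$ is one slice of an \textit{arbitrary} degeneration. The barycentre of its $\mu$ critical points is holomorphic in the parameters. We translate it to $0$. Let $\kappa_F\leq\infty$ be the least order of a critical value.

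For small $\xi$ and $\tau$, the equation $\nabla F=\xi$ has $\mu$ solutions in $M$. Form the elementary symmetric functions of each coordinate of these solutions. They are holomorphic in $(\xi,\tau)$, and vanish at the origin. For $\gamma\geq0$, put
$$R(\gamma):=\min\frac{|\alpha|\gamma+\beta}{l},$$
where $\xi^\alpha\tau^\beta$ runs over the monomials of the symmetric functions of degree $l$, for $1\leq l\leq\mu$. Thus the set $\{\|\nabla F\|\leq|\tau|^\gamma\}$ has radius $\asymp|\tau|^{R(\gamma)}$.

The function $R$ is concave and piecewise linear, with $R(0)=0$. It increases strictly until it reaches $s_\infty:=R(\infty)\leq\infty$, the order of the radius of the critical set.

\begin{defi}
For finite $s\in[0,s_\infty]$, let $\gamma(s)$ be the least solution of $R(\gamma)=s$. The \textit{gradient exponent function} of $F$ is
$$\la(s):=s+\gamma(s).$$
For rational $s>0$ we write $F_s(v):=\tau^{-\la(s)}F(\tau^sv,\tau)$.
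\end{defi}

So $\la$ is continuous and piecewise linear, $\la(0)=0$, and its slopes exceed $1$.

As $\tau\to0$, the symmetric functions of the solutions of $\nabla F_s=\xi$ tend to polynomials in $\xi$, not all constant. If $s<s_\infty$, these vanish at $\xi=0$. If moreover $\la$ has slope $u$ near $s$, the polynomials coming from degree $l$ are homogeneous of degree $l/(u-1)$. In particular,
\begin{equation}\label{lower}
s<s_\infty\ \Longrightarrow\ \|\nabla F_s\|\geq\theta(\ep)>0\ \text{ on }\{|v|\geq\ep\},\ \text{ for small }\tau.
\end{equation}

\begin{lem}\label{cluster}
\textup{(1)} If $0<s<s_\infty$ and $\la(s)<\kappa_F$, then $B(\ep|\tau|^s)$ is full, for each $\ep>0$ and small $\tau$.

\textup{(2)} If $s_\infty<\infty$, then $\la(s_\infty)\geq\kappa_F$.
\end{lem}

\begin{proof}
The first assertion follows from (\ref{lower}) and Lemma \ref{full}(3).

Suppose (2) fails, and take $s=s_\infty$. The critical values of $F_s$ tend to $0$. The critical points tend to at least two distinct points, since their barycentre is $0$. Outside small disjoint balls about finitely many points, $\|\nabla F_s\|$ is bounded below.

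Perturb $F_s$ very slightly to a Morse function. Transport its vanishing cycles by the gradient, along segments, to a regular value near $0$. The segments have length $o(1)$, so each cycle stays near its own ball. The Dynkin diagram of $F(\cdot,0)$ is then disconnected. This contradicts the theorem of Gabrielov and Lazzeri (\cite{gab}, \cite{laz}).
\end{proof}

Now fix an open interval $I\subset(0,s_\infty)$ on which
$$\la(s)=\la_0+us<\kappa_F.$$

\begin{Hlem}
For all but finitely many rational $s\in I$ the following holds. If $\tau\to0$, $v$ stays in a compact subset of $\C^j\setminus0$, and $F_s(v)$ stays bounded, then
\begin{equation}\label{euler}
v\cdot\nabla F_s-uF_s=o(\|\nabla F_s\|).
\end{equation}
\end{Hlem}

\begin{proof}
Principalize $\tau$, $F$ and the ideal $(x_1,\dots,x_j)$ at $0\in\C^{j+1}$. We may assume the points $(\tau^sv,\tau)$ converge upstairs. Take coordinates $z$ centred at the limit, such that
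$$\tau=z^b,\qquad F=unit\cdot z^d,\qquad (x_1,\dots,x_j)=(z^e).$$
Only finitely many triples $(b,d,e)$ occur.

Suppose $b\cdot w=0$ and $e\cdot w=1$, and let $\partial=\sum w_iz_i\,\partial/\partial z_i$. This field vanishes at $z=0$, whence
$$\partial\tau=0,\qquad\partial x=x+o(|x|),\qquad\partial F=(d\cdot w+o(1))F.$$
By the Chain Rule,
\begin{equation}\label{chain}
v\cdot\nabla F_s=(d\cdot w)F_s+o(|F_s|+\|\nabla F_s\|).
\end{equation}

Such a $w$ exists unless $e$ is a multiple of $b$. In that case $e=sb$, and we exclude this value of $s$. If $F_s(v)\to0$, then (\ref{euler}) follows from (\ref{chain}) and (\ref{lower}).

Otherwise we may assume $|F_s(v)|\asymp1$, and we also require $(d-ue)\cdot w=0$. This is possible unless $e=\alpha b+\beta(d-ue)$. Comparing orders in $\tau$, such a relation forces $s=\alpha+\beta\la_0$. We exclude this value too.
\end{proof}

The next proposition is the heart of the proof. It makes the slope of $\la$ visible to a homeomorphism.

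\begin{prop}\label{essential}
Take $s$ as in the Homogeneity Lemma, and let $K$ be the complex \textup{(\ref{K})} of $F(\tau^sv,\tau)$. Then $K$ is monodromic on $\C^j\setminus0$. If $u>2$, its cohomology has an essential natural stratum on which $u$ is a slope of the Hopf loop.
\end{prop}

\begin{proof}
We use the specialization of characteristic cycles (\cite{sab}, \cite{bmm}). For a family of smooth hypersurfaces, the characteristic variety of the nearby cycles is the limit of the conormal varieties, and every component has positive multiplicity. Likewise, off the origin, the microsupport of $K$ lies in the zero section together with the limit of the conormal varieties of $V(F_s)$.

By (\ref{euler}), the radial vector field annihilates this limit. So $K$ is monodromic (\cite[\S5.5]{ks}).

\medskip

\textit{Reduction to one level.} Let $\mathcal{A}$ be the nearby cycles of the graphs $y=F_s(v)$, and $K'$ the corresponding summand (\ref{level}) of $K$. Write $u=p/q$. By (\ref{euler}) again, $\mathcal{A}$ is monodromic on $\{v\neq0\}$ for the action
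$$\alpha\cdot(v,y)=(\alpha^qv,\alpha^py).$$
Its monodromy is defined over $\Q$, while $y^*\LL$ contributes $t^p$. Hence the Hopf loop has the single slope $u$ on $K'$.

The cohomology of $K'$ is locally constant on the natural strata of $K$. So it suffices to show that the Euler integral of $\chi(K')$ over $\PP^{j-1}$ is not zero.

Take a generic $y_0$. The restriction $\mathcal{B}$ of $\mathcal{A}$ to $\{y=y_0\}$ consists of the nearby cycles of the hypersurfaces $F_s=y_0$. Choose a constructible section $\Sigma\subset\C^j$ of $\PP^{j-1}$. The set of $(v,y,\alpha)$ with $v\in\Sigma$ and $\alpha^py=y_0$ covers $\Sigma\times\C^*$ exactly $p$ times. Through the action, it covers $(\C^j\setminus0)\times\{y_0\}$ exactly $q$ times. Therefore
\begin{equation}\label{reduce}
u\int_{\PP^{j-1}}\chi(K')\,d\chi=\int_{\C^j\setminus0}\chi(\mathcal{B})\,d\chi.
\end{equation}

In terms of Euler obstructions, we have on $\C^j\setminus0$
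\begin{equation}\label{CC}
\chi(\mathcal{B})=\sum_Z(-1)^{j-1-\dim Z}\,n_Z\Eu_Z,\qquad n_Z>0.
\end{equation}
Here the conormal varieties of the $Z$ are the components of the limit conormal variety. A cone $Z$ contributes zero to (\ref{reduce}). We show that some $Z$ is not a cone, and that all such $Z$ contribute with the same sign.

\medskip

\textit{The limit of the $1$-jets.} Let $\NN\subset\C^j\times\C^j\times\C$ be the limit, as $\tau\to0$, of the graphs
$$(v,\xi,y)=(v,\nabla F_s(v),F_s(v)).$$
It is analytic of pure dimension $j$, and $dy=\xi\cdot dv$ on it.

If $\xi$ is bounded on the graphs, so is $v$. So also is $y$. Indeed $d(v\cdot\xi-y)=v\cdot d\xi$; lift the segment from $\xi$ to $0$, and recall that the critical values of $F_s$ tend to $0$. Hence $\NN$ is finite over the $\xi$-space. By the description of the limit polynomials, $|v|^{u-1}\lesssim\|\xi\|$ on $\NN$, and $v\not\equiv0$ on some component.

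Let $\NN_1$ be any component on which $v\not\equiv0$. By (\ref{euler}), $v\cdot\xi=uy$ on $\NN_1$. Being Legendrian, $\NN_1$ is invariant under the contact flow of $v\cdot\xi-uy$. This flow is the action with weights $(q,p-q,p)$. So $\NN_1$ is an algebraic weighted cone.

We have $y\not\equiv0$ on $\NN_1$. For otherwise $v\cdot d\xi=0$, which gives $v=0$. The section $\NN_1\cap\{y=y_0\}$ is thus non-empty, of dimension $j-1$. By this dimension count it consists of limits of points of the level $F_s=y_0$. On it $v\cdot\xi\neq0$. Hence it yields a $Z$ in (\ref{CC}) which is not a cone.

Conversely, let $Z$ not be a cone. Then $v\cdot\xi\neq0$ at a generic point $(v,[\xi])$ of its conormal variety. By (\ref{euler}), $\nabla F_s$ stays bounded along a sequence tending to this point. So the conormal variety of $Z$ comes from a component of some $\NN_1\cap\{y=y_0\}$. In particular $Z$ is algebraic.

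\medskip

\textit{Positivity.} For such a $Z$, let $e_i$ be the number of points $(v,[\xi])$ of its conormal variety, with $v\neq0$, which satisfy $i$ general homogeneous linear equations in $v$ and $j-1-i$ in $\xi$. This is the degree of the $i$-dimensional polar variety of $Z$, minus its multiplicity at $0$.

The Euler integral of $\Eu_Z$ over $\C^j$ is the alternating sum of these degrees (\cite{stv}). The value $\Eu_Z(0)$ is the alternating sum of these multiplicities (\cite{lt}). Hence
\begin{equation}\label{alt}
\int_{\C^j\setminus0}\Eu_Z\,d\chi=(-1)^{\dim Z}(e_0-e_1+e_2-\cdots).
\end{equation}

The projectivized conormal variety is generically finite over the projective variety $(\NN_1\setminus0)/\C^*$. On the latter, $[\xi]$ is a finite morphism and $[v]$ is a rational map. Resolve $[v]$, and let $H_\xi$, $H_v$ be the two hyperplane classes. They are nef, and $e_i$ is a fixed positive multiple of $H_v^iH_\xi^{j-1-i}$. In particular $e_0>0$.

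The weight of $\xi$ is $u-1$ times that of $v$, and $\xi$ has no base points. So $H_\xi-(u-1)H_v$ is an effective $\Q$-divisor class, and
$$e_i\geq(u-1)\,e_{i+1}.$$
If $u>2$, the sum $e_0-e_1+\cdots$ is positive. By (\ref{CC}) and (\ref{alt}), the integral (\ref{reduce}) is not zero.
\end{proof}

\section{Proof of Theorem D}\label{D}

We translate the barycentre of the critical points of $F'$ to $0$. This is a change of coordinates tending to the identity as $\tau\to0$.

By Baire's Theorem we may take $(0,a_0')=\psi(0,a_0)$ with the following properties. The point $a_0$ is as in Proposition \ref{model}, and is regular for $F$. The point $a_0'$ is regular for all the families $F'(\sigma^pv,a',\sigma^q)$, $p\geq0$, $q\geq1$.

\medskip

First we replace the unit in $F=h_a+\tau^\kappa U$ by the constant $U_0=U(0,a_0,0)$. Put $c_k=\tau_k^\kappa U_0$. Trivialize the linear homotopy from $F(\cdot,\cdot,\tau_k)$ to $h_a+c_k$ by the gradient in $x$, cut off where the function has modulus at least $|c_k|/2$.

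On the support of this field $|h_a|\asymp|c_k|$. By (\ref{loj}), the field has size $O(|x|\,|U-U_0|)$. Its flow $\Theta_k$ therefore moves points tending to $(0,a_0)$ by $o(|x|)$. Moreover
$$\Phi_k:=\Theta_k\circ\varphi_k^{-1}$$
carries $F'(\cdot,\cdot,\tau_k)$ to $h_a+c_k$, and preserves fullness.

Let $s_0:=\kappa/(L+1)$, so that $r_k\asymp\tau_k^{s_0}$. Let $\la$, $s_\infty$ and $\kappa':=\kappa_{F'}$ belong to the slice $F'(\cdot,a_0',\cdot)$.

\begin{lem}\label{slope}
On the set of $s<\min(s_0,s_\infty)$ where $\la(s)<\kappa'$, all slopes of $\la$ are at most $L+1$.
\end{lem}

\begin{proof}
Suppose $\la$ has slope $u>L+1$ on an interval in this set. Then $u>2$. Take $s$ in the interval as in Proposition \ref{essential}, and put $\delta_k=\tau_k^s$. We have $r_k=o(\delta_k)$.

By Lemmas \ref{cluster} and \ref{trivial}, for any $b$ and any $\ep>0$ the ball of radius $\ep\delta_k$ about $(0,a_0'+\delta_kb)$ is full. So is its image under $\Phi_k$. By Proposition \ref{model}(1), the image of its centre is at distance $o(\delta_k)$ from $\{x=0\}$.

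Let $a_k$ be the $a$-coordinate of $\Phi_k(0,a_0')$. Magnify both spaces by $1/\delta_k$, about $(0,a_0')$ and $(0,a_k)$. By Arzel\`a--Ascoli, the maps $\Phi_k$ converge to a bi-Lipschitz homeomorphism $\Psi$ of $\C^j\times\C^{n-j}$. It maps $\{0\}\times\C^{n-j}$ into itself, hence onto itself, by invariance of domain.

By (\ref{natural}), $\Psi$ identifies the two limit sheaves on $\{v\neq0\}$. Each is pulled back from a monodromic sheaf. Let $S'$ be the essential stratum of Proposition \ref{essential}. Then $\Psi$ maps $S'\times\C^{n-j}$ onto $S\times\C^{n-j}$, for a natural stratum $S$ on the other side.

By the Circle Lemma, $u$ or $-u$ is a slope of the Hopf loop on $S$. This contradicts Proposition \ref{model}(2).
\end{proof}

Now suppose $\kappa'>\kappa$. Let $s^*$ be the supremum of the set in Lemma \ref{slope}. Since $\la(0)=0$,
$$\la(s^*)\leq(L+1)s^*\leq\kappa<\kappa'.$$
By Lemma \ref{cluster}(2), $s^*<s_\infty$. Hence $s^*=s_0$, and there is a rational $s>s_0$ with $s<s_\infty$ and $\la(s)<\kappa'$.

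By Lemma \ref{cluster}(1), the ball of radius $\tau_k^s$ about $(0,a_0')$ is full. Its image under $\Phi_k$ is full, and so lies at distance $O(r_k)$ from $\{x=0\}$. There $\Theta_k$ moves points by $o(r_k)$. Hence the image has diameter $o(r_k)$.

This contradicts Proposition \ref{model}(1). Thus $\kappa'\leq\kappa$, and Theorem D is proved.

\section{Proofs of Theorems A, B and C}\label{ABC}

\textit{We begin with Theorem A.} Write $m'=\mult g$, and let $Q$ be the initial form of $g$.

A homeomorphism of analytic sets preserves irreducible components (\cite{gl}), so $g$ is irreducible. The first cohomology of each local complement is $\Z$, generated by the argument of the function. If $\varphi$ reverses these generators, replace $g$ by $\overline{g(\bar z)}$ and compose $\varphi$ with conjugation. Then $\varphi$ carries $f$ to $g$.

Take $\tau_k\to0^+$ such that $\varphi_k(z):=\varphi(\tau_kz)/\tau_k$ converges to a bi-Lipschitz homeomorphism $\psi$ of $\C^n$. It maps $V(P)$ onto $V(Q)$, singular points to singular points, and each component to one having the same exponent in the initial form (\cite{sam16}, \cite{fs}; see \cite[\S2.3]{sam26}). Hence $\psi(\Crit P)=\Crit Q$.

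Let $W$ be as in Definition \ref{anch}, of codimension $j$. Then $W':=\psi(W)$ is a component of $\Crit Q$. Near generic points of $W$ and $W'$ matched by $\psi$, take coordinates $(x,a)$ in which these sets are $\{x=0\}$. The functions
$$F=\tau^{-m}f(\tau z),\qquad F'=\tau^{-m'}g(\tau z)$$
are degenerations. Since $G\not\equiv0$ on $W$, the first has the form required in Theorem D, with $\kappa=N-m$.

\begin{lem}\label{floor}
For generic $a'$, the function $F'(\cdot,a',\tau)$ has non-zero critical values, and each of them has order $N-m'$.
\end{lem}

\begin{proof}
Let $\HH$, $\HH'$ be the limit sheaves of $f(\tau_kz)$, $g(\tau_kz)$ on $\C^n\setminus0$. Then $\psi^*\HH'\cong\HH$. As in Proposition \ref{model}(2), both are monodromic, and the Hopf loop acts as the monodromy in $\tau$.

Let us describe $\HH$ along $W\setminus V(G)$. A gradient flow, as in \S\ref{D}, allows us to replace $F$ by
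$$P+\tau^\kappa G=G\cdot(P/G+\tau^\kappa).$$
The flow tends to the identity, since $|P|/\|\nabla P\|\to0$ at $V(P)$.

Consider the Milnor fibration of $P/G$ at a point of $W\setminus V(G)$. Cover its disc by a neighbourhood of the segment from $0$ towards $-\tau^\kappa$, and a small disc about $-\tau^\kappa$. The small disc contributes no twisted cohomology. By Mayer--Vietoris, the twisted cohomology of $P/G+\tau^\kappa$ is the rational vanishing cohomology of $P/G$, tensored with $\K$. This identification is natural in the point.

So, on a dense Zariski open subset of $W$, the sheaf $\HH^j$ is the tensor product of $G^*\LL$ with a local system defined over $\Q$, of rank $\mu\geq1$. \textit{Each loop there has a single slope, the winding number of $G$.}

Let $W^\circ$ be the open natural stratum of $\HH^j$ on $W\setminus0$. The non-zero points of $W\cap V(G)$ are exactly those near which $W^\circ$ has arbitrarily small loops of non-zero slope. Their images under $\psi$ have the same description in terms of $\HH'$. These images therefore form a closed $\C^*$-invariant union of Whitney strata. Thus
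$$E:=W\setminus V(G)\quad\text{and}\quad E':=\psi(E)$$
are both connected algebraic cones without vertex.

The intersection cohomology sheaves are topological invariants (\cite{gm}). Stratify $E$ naturally, by these sheaves or by the constant sheaf. Since $f$ is anchored, one of the strata is essential. Apply the Circle Lemma to it, taking for $\eta$ the winding number of $G$. We find that the Hopf loop of $E'$ has $\eta=\pm N$. Hence it has the single slope $\pm N$ on $\HH'^j$, at a generic point of $W'$.

On the other hand, apply the Level Lemma to the slice of $F'$. The stalk of $\mathcal{A}_\la$ at $(0,y)$ is the cohomology of the Milnor fibre with $j$-cells attached, one for each critical point at which $F'/\tau^\la\to y$. So, by (\ref{level}) and Lemma \ref{full}(1), the rank of $K_\la$ at $0$ is the number of critical points whose value has order $\la$.

Since $g(\tau z)=\tau^{m'}F'$, the slopes of the Hopf loop are the numbers $m'+\la$, for these orders $\la$. They are positive, so they all equal $N$.
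\end{proof}

Critical values have positive order, so $m'<N$. By Theorem D, $N-m'\leq N-m$. This proves the two inequalities of Theorem A. If $g$ is also anchored, exchange $f$ and $g$.

\medskip

\textit{Next we prove Theorem B.} In (1), the case $\Crit P=\{0\}$ is in \cite{fs}. So let $W\neq\{0\}$ be a component of $\Crit P$, and $d=\dim\PP W$. Put $N=m+1\geq3$.

If $f=f'f''$, with neither factor a unit, then $P=P'P''$, and $G$ vanishes on the non-zero cone $V(P',P'')$. There are finitely many such cones. Hence $f$ is irreducible for generic $G$.

Let $\alpha$ be the stalk Euler characteristic of the intersection complex of $\PP W$, normalized to be $1$ generically. Let $\chi_c$ be its Euler integral over the intersection of $c$ general hyperplanes. Put
$$a_c=\chi_c-\chi_{c+1},\qquad b_c=a_c-a_{c+1}.$$
Thus $b_c$ is the Euler characteristic of a general affine section relative to its general hyperplane section. By the Lefschetz theorem for perverse sheaves (\cite{bei}), $(-1)^{d-c}b_c\geq0$. Also $b_d=\deg W>0$.

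Let $H$ be the hyperplane class. Restricting $\alpha$ to a transverse hypersurface of degree $N$ multiplies its Chern--Schwartz--MacPherson class by $NH/(1+NH)$ (\cite{sch}). With $X=H/(1+H)$ and $\nu=1-N$, we have $1/(1+NH)=(1-X)/(1-\nu X)$. So, for $V(G)$ transverse to the strata of $\PP W$,
$$I\chi(\PP W\setminus V(G))=\sum_c\nu^ca_c=\sum_cb_c\,(1+\nu+\cdots+\nu^c).$$
Since $\nu\leq-2$, the last bracket is non-zero, of sign $(-1)^c$. The sum is therefore not zero, and $f$ is anchored. Theorem A gives (1).

In (2), the germ $f+w^{m+1}$ is irreducible by Eisenstein's criterion. Its second term is $G=f_{m+1}+w^{m+1}$. Take $W=W_0\times\C$, where $W_0$ is a component of $\Crit f_m$, and let $e=\chi(\PP W_0\setminus V(f_{m+1}))$. Separating $w=0$ from $w=1$, we find
$$\chi(\PP W\setminus V(G))=e+1-(m+1)e=1-me\neq0.$$
Again Theorem A applies.

\medskip

\textit{Finally we prove Theorem C.} Let $\varphi$ be the homeomorphism, and $d$, $d'$ the degrees. The two level sets are irreducible, as $P$ and $Q$ are reduced. After conjugating if necessary, $\varphi$ carries $P-1$ to $Q-1$.

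The maps $\varphi_k(z)=\tau_k\varphi(z/\tau_k)$ carry $P-\tau_k^d$ to $Q-\tau_k^{d'}$. For suitable $\tau_k\to0^+$ they converge to a bi-Lipschitz homeomorphism $\psi$, with $\psi(0)=0$ and $\psi(V(P))=V(Q)$. As before, $\psi(\Crit P)=\Crit Q$.

If these sets are contained in $\{0\}$, then $d=d'$ by \cite{fs}. Otherwise $P-\tau^d$ and $Q-\tau^{d'}$ are degenerations along corresponding components. Each has the form required in Theorem D. That theorem gives $d'\leq d$ and, with the roles exchanged, $d\leq d'$.

\section{Notes}\label{notes}

(\textbf{I}) The formula $m=N-2s$ of \S\ref{intro} has become
$$m=N-(L+1)s_0.$$
Near a generic point $z$ of $W$, the smallest ball carrying all the transversal vanishing cycles has radius of order $|z|^{1+s_0}$, by Lemma \ref{full}(3) and Proposition \ref{model}(1). The number $L+1$ is the largest polar quotient of the transversal singularity. When that singularity is a plane curve, it is attained on a polar arc along which the gradient is smallest, as in \cite{kkp}.

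\medskip

(\textbf{II}) We have not shown that $g$ is anchored, nor that the transversal singularities of $P$ and $Q$ have the same multiplicity. The latter would be a case of the conjecture itself. It is avoided by using $L+1$ in place of the transversal multiplicity. The smallest polar quotient may belong to a stratum of Euler characteristic zero, while Proposition \ref{essential} always detects the largest one when it exceeds $2$.

\medskip

(\textbf{III}) The full conjecture remains open. Theorem A says nothing when $f$ is homogeneous, or when $G$ vanishes on $\Crit P$. For $N>m+1$ and arbitrary $g$, it gives only the two inequalities stated.

\end{document}
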